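\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\grade}{grade}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title{Tilting cotorsion pairs and projective dimension over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

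\begin{abstract}
We describe the left-hand class of every tilting cotorsion pair over an arbitrary commutative ring by bounds on projective dimension over finitely many explicit flat algebras. We then determine, for each $n$, all commutative rings over which the class of modules of projective dimension at most $n$ is of finite type. The answer is a non-noetherian form of Serre's condition $(S_n)$. Finally, we show that a perfect localization has projective dimension at most one exactly when its Thomason set is a disjoint union of countably generated ones, and we deduce the Optimistic Conjecture of Positselski and Slávik on strongly flat modules.
\end{abstract}

\maketitle

\section{Introduction}
Tilting classes over commutative rings were determined first for noetherian rings (\cite{APST}), then for all rings in projective dimension one (\cite{H}), and finally in full generality (\cite{HS}). These results describe the right-hand class of a tilting cotorsion pair by the vanishing of Koszul homology. The left-hand class is obtained only through its generators, as the class of summands of transfinite extensions of certain finitely presented modules. Recognizing its members includes a basic structural question: is every module of projective dimension at most $n$ a direct summand of a module filtered by modules with a finite projective resolution of length at most $n$? If so, the class $\PP_n$ of modules of projective dimension at most $n$ is said to be of finite type. Bazzoni and Herbera (\cite{BH9}) settled the case $n=1$ for orders in $\aleph_0$-noetherian rings of little finitistic dimension zero, thereby solving a problem of Fuchs and Salce on divisible modules over domains. Hrbek and Le Gros (\cite{HL}) showed that over a commutative noetherian ring, $\PP_n$ is of finite type precisely when Serre's condition $(S_n)$ holds.

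We solve both problems for all commutative rings and all $n$. An $n$-tilting class is given by Thomason sets $X_0\supseteq\dots\supseteq X_{n-1}$, and each $X_i$ determines a localization $R_{X_i}$ of the polynomial ring $R[t]$. We prove that a module lies in the left-hand class if and only if it has projective dimension at most $n$ over $R$, and at most $i$ after base change to each $R_{X_i}$ (Theorem~\ref{T:left}). We deduce that $\PP_n$ is of finite type if and only if every finitely generated ideal $I$ of grade $i<n$ lies in only finitely many primes $\p$ of grade $i$, and $R_\p/IR_\p$ is a perfect ring for each of them (Theorem~\ref{T:finite}). For instance, $\PP_2$ is of finite type over every Krull domain, and all the classes $\PP_n$ are of finite type over a polynomial ring in any set of variables over a field. The condition is akin to the non-noetherian Cohen--Macaulay property of Fuchs and Olberding (\cite{FO}).

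The difficulty is that a module in a tilting class need not have a resolution by modules over the rings $R_{X_i}$. Over a domain, this is the difference between divisible and $h$-divisible modules. The double character dual does have such a resolution, up to summands. We pass back from the double dual by the Mittag-Leffler argument of \cite{BH8} and \cite{BH9}. That argument needs countable generation, which we obtain by applying Kaplansky's dévissage to a free resolution together with its contracting homotopies. The resulting pieces are complexes and need not be exact, and this is why no chain condition on the ring is required.

In the last section we turn to perfect localizations. By \cite[\S5]{H}, a $1$-tilting module arises from a perfect localization exactly when its Gabriel topology is perfect and the ring of quotients has projective dimension at most one. We show that the second condition is purely topological (Corollary~\ref{C:pd1}). This extends to all flat epimorphisms of commutative rings a line of results on localizations at non-zero-divisors (\cite{K}, \cite{Ha}, \cite{L}, \cite{AHT}). It also proves the Optimistic Conjecture of Positselski and Slávik (Theorem~\ref{T:opt}), which they established in \cite{PS} for countable multiplicative sets and for multiplicative sets with bounded torsion.

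\section{Preliminaries}
\subsection{Basic notation and cotorsion pairs}
All rings are commutative. For a class $\mathcal S$ of $R$-modules, $\mathcal S^\perp$ is the class of modules $N$ with $\Ext^j_R(S,N)=0$ for all $S\in\mathcal S$ and \emph{all} $j\geq1$. The class ${}^\perp\mathcal S$ is defined dually. A module is \emph{$\mathcal S$-filtered} if it is the union of a continuous well-ordered chain of submodules that starts with $0$ and has consecutive quotients in $\mathcal S$, up to isomorphism.

\begin{lem}\label{L:filt}
\emph{(\cite[Corollary 6.14]{GT})} Let $\mathcal S$ be a set of modules which contains $R$ and a syzygy of each of its members. Then ${}^\perp(\mathcal S^\perp)$ is the class of direct summands of $\mathcal S$-filtered modules.
\end{lem}

Let $\PP_n$ be the class of modules of projective dimension at most $n$, and let $\PP_n^f$ consist of the modules with a resolution of length at most $n$ by finitely generated projectives. All $n$-th cosyzygies lie in $\PP_n^\perp$, so ${}^\perp(\PP_n^\perp)=\PP_n$.

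\begin{definition}
The class $\PP_n$ is \emph{of finite type} if $\PP_n^\perp=(\PP_n^f)^\perp$. Equivalently, every module in $\PP_n$ is a direct summand of a $\PP_n^f$-filtered module.
\end{definition}

We write $\D$ for the derived category of $R$, graded cohomologically. Lower indices are homological, and tensor products of objects of $\D$ are derived. We put $N^+=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. For a flat $R$-algebra $S$ we use freely that $\pd_S(M\otimes S)\leq i$ if and only if $\Ext_R^j(M,B)=0$ for all $S$-modules $B$ and all $j>i$.

A ring is \emph{perfect} if its principal ideals satisfy the descending chain condition. Over such a ring, every non-zero module has both a simple submodule and a maximal submodule (\cite{B}).

\subsection{Thomason sets}
A subset $X\subseteq\Spec R$ is \emph{Thomason} if $X=\bigcup_\alpha V(I_\alpha)$ for finitely generated ideals $I_\alpha$. It is \emph{countably generated} if countably many $I_\alpha$ suffice. Let $\G_X$ be the set of finitely generated ideals $I$ with $V(I)\subseteq X$; this is a basis of the Gabriel topology attached to $X$. By compactness of the constructible topology, each $I\in\G_X$ contains a finite product of the $I_\alpha$, and $V(J)\setminus X$ is quasi-compact for every ideal $J$. A module $E$ is \emph{$X$-torsion-free} if $\Hom_R(R/I,E)=0$ for all $I\in\G_X$.

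For $f\in R[t]$, let $c(f)$ be the ideal generated by its coefficients. Since $V(c(fg))=V(c(f))\cup V(c(g))$, the set $W_X=\{f\mid c(f)\in\G_X\}$ is multiplicative. We put
$$R_X=W_X^{-1}R[t].$$
This flat $R$-algebra is a Nagata ring in the sense of multiplicative ideal theory.

\begin{lem}\label{L:nagata}
We have $IR_X=R_X$ for all $I\in\G_X$. If $E$ is $X$-torsion-free, then $E\to E\otimes R_X$ is injective.
\end{lem}
\begin{proof}
Every $I\in\G_X$ is of the form $c(f)$, and then $f\in IR_X$ is a unit. An element of the kernel of $E\to E\otimes R_X$ is killed in $E[t]$ by some $f\in W_X$, hence by $c(f)$.
\end{proof}

\subsection{Koszul complexes and grade}
For a finitely generated ideal $I$, let $K(I)\in\D^{\leq0}$ be the Koszul complex on a chosen finite sequence of generators. Its cohomology is killed by $I$, and $H^0K(I)=R/I$. The dual complex $K^*(I)=(R=K^0\to K^1\to\cdots)$ is isomorphic to a shift of $K(I)$. The following is standard (compare \cite{HS}).

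\begin{lem}\label{L:grade}
Let $E^0\to E^1\to\cdots$ be the minimal injective resolution of $C\in\D^{\geq0}$, let $I$ be finitely generated, and put $g=\inf\{j\mid \Hom_R(R/I,E^j)\neq0\}$. Then $H^j\RHom(K(I),C)=0$ for $j<g$. If $g$ is finite, then $H^g\RHom(K(I),C)$ is a non-zero submodule of $E^g$.
\end{lem}
\begin{proof}
For $j<g$, no $R/I$-module maps non-trivially to the injective module $E^j$, so $\Hom_R(K(I),E^j)$ is acyclic. We may therefore discard any finite initial segment of these terms, which proves the first claim. It also shows that the cohomology in degree $g$ consists of the cocycles in $E^g$ killed by $I$. This module is non-zero because the cocycles are essential in $E^g$.
\end{proof}

Put $\grade I=\inf\{j\mid H^jK^*(I)\neq0\}$. For a prime $\p$, let $\grade\p$ be the supremum of the grades of the finitely generated ideals contained in $\p$. We obtain Thomason sets
$$D_i=\{\p\mid\grade\p>i\},\qquad \Spec R=D_{-1}\supseteq D_0\supseteq D_1\supseteq\cdots.$$
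By Lemma~\ref{L:grade} with $C=R$, the condition $\grade I>i$ passes to finite products and to larger finitely generated ideals. Hence
$$I\in\G_{D_i}\iff\grade I>i.$$
In particular, $\grade I$ depends only on $V(I)$.

For an integer $0\leq j\leq\grade I$, let $C_j(I)$ be the cokernel of $K^{j-1}\to K^j$. It has the free resolution $K^0\to\dots\to K^j$. Thus $C_j(I)\in\PP_j^f$, and
\begin{equation}\label{E:ext}
\Ext^l_R(C_j(I),N)\simeq H_{j-l}(K(I)\otimes N)\qquad(1\leq l\leq j).
\end{equation}

\subsection{Local cohomology}
Let $X$ be a Thomason set. A complex is \emph{$X$-torsion} if it lies in the localizing subcategory of $\D$ generated by the $K(I)$ with $I\in\G_X$. A complex $N$ is \emph{$X$-local} if $K(I)\otimes N=0$ for all $I\in\G_X$. Both classes are localizing tensor ideals, and only $0$ belongs to both. There is a triangle
$$\Gamma_X\to R\to L_X\to\Gamma_X[1],$$
unique up to isomorphism, in which $\Gamma_X$ is $X$-torsion and $L_X$ is $X$-local. Putting $\Lambda_XN=\RHom(\Gamma_X,N)$, we get a triangle
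\begin{equation}\label{E:triangle}
\RHom(L_X,N)\to N\to\Lambda_XN\to\RHom(L_X,N)[1].
\end{equation}

\begin{lem}\label{L:idem}
\emph{(\cite{Th}, \cite{BF})}
\begin{enumerate}
\item[(i)] A complex $N$ is $X$-torsion iff $L_X\otimes N=0$. It is $X$-local iff $\Gamma_X\otimes N=0$, iff $\Lambda_XN=0$. The complex $\RHom(L_X,N)$ is always $X$-local.
\item[(ii)] We have $\Gamma_X\otimes\Gamma_Y\simeq\Gamma_{X\cap Y}$. If $X$ is a union of Thomason sets $X_\alpha$, then a complex is $X$-local iff it is $X_\alpha$-local for all $\alpha$.
\item[(iii)] For an $R$-algebra $S$ we have $L_X\otimes S\simeq L_{X'}$, where $X'$ is the preimage of $X$ in $\Spec S$.
\end{enumerate}
\end{lem}

If $I\in\G_X$, then $L_X\otimes R/I=0$ by (iii). Consequently every $R/I$-module $B$ is $X$-torsion and satisfies $\RHom(L_X,B)=0$.

\subsection{Tilting classes}
A module $T\in\PP_n$ is \emph{$n$-tilting} if all direct sums of copies of $T$ lie in $T^\perp$, and $R$ has a finite coresolution by summands of such sums. Then $\T=T^\perp$ is an \emph{$n$-tilting class}, and $({}^\perp\T,\T)$ is a \emph{tilting cotorsion pair}.

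\begin{thm}\label{T:HS}
\emph{(\cite{BH8}, \cite{BS}; \cite{H}, \cite{HS})} The $n$-tilting classes are the classes $\mathcal S^\perp$ with $\mathcal S\subseteq\PP_n^f$. They correspond bijectively to sequences $X_0\supseteq\dots\supseteq X_{n-1}$ of Thomason sets with $X_i\subseteq D_i$. The class attached to such a sequence is
$$\T=\{N\mid H_j(K(I)\otimes N)=0\text{ for all }0\leq j\leq i<n\text{ and }I\in\G_{X_i}\}.$$
\end{thm}

\section{Tilting cotorsion pairs}
\subsection{A vanishing theorem}
In this subsection we fix Thomason sets $X_0\supseteq\dots\supseteq X_{n-1}$, with no condition on grade. Put $R_i=R_{X_i}$ for $i<n$, and $R_n=R$. Let
$$\mathcal U=\{N\in\D^{\leq0}\mid K(I)\otimes N\in\D^{<-i}\text{ for all $i<n$ and }I\in\G_{X_i}\}.$$
Note that $\mathcal U[1]\subseteq\mathcal U$.

\begin{lem}\label{L:dual}
If $N\in\mathcal U$, then $N^{++}$ is isomorphic in $\D$ to a complex $F=(\cdots\to F_1\to F_0)$ in which $F_i$ is a direct summand of an $R_i$-module for each $i<n$.
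\end{lem}
\begin{proof}
Let $E$ be the minimal injective resolution of $N^+\in\D^{\geq0}$. For $I\in\G_{X_i}$ we have $\RHom(K(I),N^+)\simeq(K(I)\otimes N)^+\in\D^{>i}$. By Lemma~\ref{L:grade}, $E^i$ is $X_i$-torsion-free. By Lemma~\ref{L:nagata} it embeds in $E^i\otimes R_i$, and the embedding splits because $E^i$ is injective. Take $F=E^+$.
\end{proof}

\begin{definition}
A bounded complex $Q=(Q_m\to\dots\to Q_0)$ of free modules is \emph{admissible} if for each $0\leq i\leq n$ there are $R_i$-linear maps $h_i\colon Q_j\otimes R_i\to Q_{j+1}\otimes R_i$, $j\in\mathbb Z$, such that $dh_i+h_id$ is the identity on $Q_j\otimes R_i$ for all $j>i$.
\end{definition}

If $Q$ is admissible and $B$ is a direct summand of an $R_i$-module, then $h_i$ shows that
\begin{equation}\label{E:adm}
\Hom_\D(Q,B[j])=0\qquad(j>i).
\end{equation}

\begin{lem}\label{L:countable}
If $Q$ is admissible of countable rank and $N\in\mathcal U$, then $\Hom_\D(Q,N[1])=0$.
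\end{lem}
\begin{proof}
Let $F$ be as in Lemma~\ref{L:dual}, and let $l\geq1$. By \eqref{E:adm}, we have $\Hom_\D(Q,F_j^{(\omega)}[j+l])=0$ for every $j\geq0$; for $j\geq n$ use $R_n=R$. As $Q$ is bounded, only finitely many terms of $F$ matter, and we get
$$\Hom_\D(Q,F^{(\omega)}[l])=0\quad\text{and}\quad\Hom_\D(Q,F[l])=0\qquad(l\geq1).$$

Write $Q$ as an increasing union of subcomplexes $Q^k$, $k\in\omega$, each spanned by finitely many basis elements. For every complex $Y$ there is the Milnor exact sequence
$$0\to{\varprojlim}^1\Hom_\D(Q^k,Y)\to\Hom_\D(Q,Y[1])\to\varprojlim\Hom_\D(Q^k,Y[1])\to0.$$
By \cite{E}, a tower $(A_k)$ of abelian groups is Mittag-Leffler if and only if ${\varprojlim}^1A_k^{(\omega)}=0$. Taking $Y=F^{(\omega)}$ and $Y=F^{(\omega)}[1]$, we see that the towers $\Hom_\D(Q^k,F)$ and $\Hom_\D(Q^k,F[1])$ are Mittag-Leffler. Taking $Y=F$, we see that the second one has zero limit. It is therefore pro-zero: each term receives the zero map from some later term.

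Since $Q^k$ is a finite complex of finitely generated free modules, there are natural isomorphisms
$$\Hom_\D(Q^k,F[l])\simeq\Hom_\D(Q^k,N[l])^{++}.$$
The functor $(-)^{++}$ is exact and faithful. Hence the tower $\Hom_\D(Q^k,N)$ is Mittag-Leffler and the tower $\Hom_\D(Q^k,N[1])$ is pro-zero. The Milnor sequence for $Y=N$ finishes the proof.
\end{proof}

\begin{prop}\label{P:vanish}
Let $M$ be a module with $\pd_{R_i}(M\otimes R_i)\leq i$ for all $0\leq i\leq n$. Then $\Hom_\D(M,N[j])=0$ for all $N\in\mathcal U$ and $j\geq1$.
\end{prop}
\begin{proof}
As $\mathcal U[1]\subseteq\mathcal U$, we may assume $j=1$. By Eilenberg's swindle, $M$ has a bounded free resolution $P$. The free resolution $P\otimes R_i$ of $M\otimes R_i$ splits from the $i$-th syzygy on, so $P$ is admissible. Fix the maps $h_i$ and a homogeneous basis of $P$.

Call a subset of the basis closed if its $R$-span is stable under $d$ and, for each $i$, its $R_i$-span is stable under $h_i$. Each of these finitely many maps sends a basis element to a finite combination of basis elements. So every basis element lies in a countable closed set, and unions of closed sets are closed. Thus $P$ is the union of a continuous chain of subcomplexes $P^\alpha$ spanned by closed sets, with $P^0=0$ and all $P^{\alpha+1}/P^\alpha$ of countable rank. The maps $h_i$ descend to these quotients, which are therefore admissible.

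Represent a morphism $M\to N[1]$ by a chain map $\varphi\colon P\to N[1]$. We construct compatible null-homotopies of its restrictions to the $P^\alpha$, taking unions at limit steps. Given one on $P^\alpha$, extend it arbitrarily to a graded map $s$ on $P^{\alpha+1}$. Then $\varphi-(ds+sd)$ induces a chain map $P^{\alpha+1}/P^\alpha\to N[1]$, which is null-homotopic by Lemma~\ref{L:countable}. Adding this homotopy to $s$ completes the successor step.
\end{proof}

\subsection{Main theorem}
\begin{thm}\label{T:left}
Let $R$ be a commutative ring, and let $\T$ be the $n$-tilting class attached to $X_0\supseteq\dots\supseteq X_{n-1}$. The following are equivalent for a module $M$:
\begin{enumerate}
\item $M\in{}^\perp\T$,
\item $M$ is a direct summand of a module filtered by ${}^\perp\T\cap\PP_n^f$,
\item $\pd_RM\leq n$, and $\pd_{R_{X_i}}(M\otimes R_{X_i})\leq i$ for all $0\leq i<n$.
\end{enumerate}
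\end{thm}
\begin{proof}
By \eqref{E:ext}, we have $\T=\mathcal S^\perp$ for $\mathcal S=\{C_{l+1}(I)\mid l<n,\ I\in\G_{X_l}\}\subseteq\PP_n^f$.

(1) $\Leftrightarrow$ (2): Apply Lemma~\ref{L:filt} to a representative set of ${}^\perp\T\cap\PP_n^f$.

(1) $\Rightarrow$ (3): Fix $0\leq i\leq n$, and let $C=C_{l+1}(I)\in\mathcal S$. If $l<i$, then $\pd_RC\leq i$. If $l\geq i$, then $IR_i=R_i$, so $K^*(I)\otimes R_i$ is contractible and $C\otimes R_i$ is projective. In both cases $\Ext^j_R(C,B)=0$ for all $j>i$ and all $R_i$-modules $B$. Hence an $i$-th cosyzygy of $B$ over $R$ lies in $\T$, and so $\Ext_R^j(M,B)=0$ for $j>i$.

(3) $\Rightarrow$ (1): We have $\T\subseteq\mathcal U$, so Proposition~\ref{P:vanish} applies.
\end{proof}

\begin{rem}
The proof uses only the flatness of $R_X$ and Lemma~\ref{L:nagata}. When the Gabriel topology of $X_i$ is perfect, its ring of quotients can thus be used in place of $R_{X_i}$. For $n=1$, compare \cite{BH9} and \cite{BL}.
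\end{rem}

\section{Modules of bounded projective dimension}
\subsection{Completions}
The next two lemmas are used here and again in Section~\ref{S:perfect}.

\begin{lem}\label{L:product}
Let $X$ and $Y_\alpha$ be Thomason sets with $Y_\alpha\cap Y_\beta\subseteq X$ for $\alpha\neq\beta$, and put $Y=X\cup\bigcup_\alpha Y_\alpha$. Then $\Lambda_YN\simeq\prod_\alpha\Lambda_{Y_\alpha}N$ for every $X$-local complex $N$.
\end{lem}
\begin{proof}
The maps $\Gamma_{Y_\alpha}\simeq\Gamma_{Y_\alpha}\otimes\Gamma_Y\to\Gamma_Y$ induce a map
$$\bigoplus_\alpha\Gamma_{Y_\alpha}\otimes L_X\to\Gamma_Y\otimes L_X,$$
whose cone $Z$ is $Y$-torsion and $X$-local. After tensoring with $\Gamma_{Y_\beta}$, the summands with $\alpha\neq\beta$ vanish and the remaining one maps isomorphically. So $Z$ is $Y_\beta$-local for all $\beta$. It is thus $Y$-local, and hence zero. Now apply $\RHom(-,N)$ and use $\RHom(L_X,N)\simeq N$.
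\end{proof}

The following is a version of a familiar argument on derived completions (compare \cite{GM}, \cite{PS}).

\begin{lem}\label{L:complete}
Let $Y$ be a countably generated Thomason set, $S$ an $R$-algebra, $M$ an $R$-module, and $e\geq0$. Suppose that $\Ext_R^j(M,B)=0$ whenever $j>e$ and $B$ is an $S/IS$-module for some $I\in\G_Y$. Then
$$\Hom_\D(M,\Lambda_YN[j])=0$$
for all $S$-modules $N$ and all $j>e$. In particular, $\Lambda_YN\in\D^{\leq0}$ for every $R$-module $N$.
\end{lem}
\begin{proof}
Write $Y=\bigcup_{k\geq1}V(J_k)$ with $J_k$ finitely generated. Put $I_1=J_1$ and $I_{k+1}=I_k^2J_{k+1}$. Every ideal in $\G_Y$ contains $I_k$ for large $k$. The generators of $I_{k+1}$ are expressed through those of $I_k$ by a matrix with entries in $I_k$. Its exterior powers form a chain map $K(I_{k+1})\to K(I_k)$, which is the identity in degree $0$ and has entries in $I_k$ in all other degrees.

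Let $K^\infty$ be the direct limit of the dual system $(K^*(I_k))$. It is $Y$-torsion, and projection onto degree $0$ is a surjective chain map $K^\infty\to R$. The kernel is the direct limit of the parts of $K^*(I_k)$ in positive degrees. After tensoring with an $R/I$-module, where $I\in\G_Y$, almost all transition maps between these parts become zero. Since $K(I)$ is a finite extension of shifted $R/I$-modules, the kernel is $Y$-local. Hence $K^\infty\simeq\Gamma_Y$, and $\Lambda_YN$ is the homotopy limit of the complexes $N_k=K(I_k)\otimes N$.

Each $N_k$ is bounded, lies in $\D^{\leq0}$, and has $S/I_kS$-modules as cohomology. The hypothesis gives
$$\Hom_\D(M,N_k[j])=0\quad(j>e),\qquad \Hom_\D(M,N_k[e])\simeq\Ext_R^e(M,N/I_kN).$$
The groups on the right form a tower of surjections, because $\Ext_R^{e+1}(M,I_kN/I_{k+1}N)=0$. The Milnor sequence now proves the claim. For the last assertion take $M=S=R$ and $e=0$.
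\end{proof}

\subsection{Perfect quotients}
\begin{lem}\label{L:local}
Let $I$ be a finitely generated ideal of finite grade $i$ with $V(I)\setminus D_i=\{\p\}$, and suppose that $A=R_\p/IR_\p$ is perfect. If $M$ has finite projective dimension, then $\Ext^j_R(M,B)=0$ for all $A$-modules $B$ and all $j>i$.
\end{lem}
\begin{proof}
Let $k$ be the residue field of $A$. Let $m$ be the largest integer with $\Tor^R_m(M,k)\neq0$, or $m=-1$ if there is none. A map of projective $A$-modules which is injective modulo the maximal ideal is a split monomorphism. Indeed, lift a retraction and apply Nakayama's lemma, which holds for all $A$-modules. Let $P$ be a finite projective resolution of $M$. By splitting off the top term repeatedly, we find that $P\otimes A$ is homotopy equivalent to a complex of projective $A$-modules in homological degrees at most $m$. So $\Ext_R^j(M,-)$ and $\Tor^R_j(M,-)$ vanish on $A$-modules for $j>m$. It remains to show that $m\leq i$, and we may assume $m\geq0$.

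The functor $\Tor_m^R(M,-)$ is left exact on $A$-modules, and every non-zero $A$-module contains $k$. Hence it kills no non-zero $A$-module.

By Lemma~\ref{L:grade}, $H=H^iK^*(I)$ is a non-zero submodule of the $i$-th term of the minimal injective resolution of $R$, and that term is $D_i$-torsion-free. For $s\notin\p$ we have $I+sR\in\G_{D_i}$, so $s$ kills no non-zero element of $H$. Thus $H_\p\neq0$.

The cohomology modules of $C=K^*(I)_\p$ are $A$-modules, and the lowest one is $H_\p$, in degree $i$. Since $M\otimes\tau^{>i}C\in\D^{>i-m}$, the truncation triangle gives an embedding
$$0\neq\Tor^R_m(M,H_\p)\hookrightarrow H^{i-m}(M\otimes C).$$
But $C$ is a bounded complex of flat modules in non-negative degrees, so $M\otimes C\in\D^{\geq0}$. Therefore $m\leq i$.
\end{proof}

\begin{lem}\label{L:bass}
Let $I$ be a finitely generated ideal of finite grade $i$. Suppose that every $M\in\PP_{i+1}$ has projective dimension at most $i$ after base change to $R_{D_i}$. Then $Z=V(I)\setminus D_i$ is finite, and $R_\p/IR_\p$ is perfect for each $\p\in Z$.
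\end{lem}
\begin{proof}
Put $S=R_{D_i}/IR_{D_i}$. Given $a_1,a_2,\ldots\in R$, let $F$ be the direct limit of
$$R\xrightarrow{a_1}R\xrightarrow{a_2}R\to\cdots.$$
This module is flat and lies in $\PP_1$, so $M=F\otimes C_i(I)\in\PP_{i+1}$. Let $B$ be an $S$-module. The Koszul differentials have entries in $I$, so $B[-i]$ is a direct summand of $\RHom(C_i(I),B)$. Hence $\Ext^1_R(F,B)$ is a direct summand of $\Ext_R^{i+1}(M,B)=0$. Thus $F\otimes S$ is a projective $S$-module. By \cite[Lemma 1.3]{B}, the chain
$$a_1S\supseteq a_1a_2S\supseteq\cdots$$
stabilizes, say from the $r$-th term on.

For $\p\in Z$, the set $W_{D_i}$ does not meet $\p[t]$. So $S$ maps to $R[t]_{\p[t]}/IR[t]_{\p[t]}$, which is faithfully flat over $R_\p/IR_\p$. The chain therefore stabilizes in each of the rings $R_\p/IR_\p$, with the same $r$. Every descending sequence of principal ideals of such a ring arises in this way, so these rings are perfect. In particular, $Z$ consists of primes minimal over $I$.

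Suppose that $Z$ is infinite. As $Z$ is quasi-compact, it has a point $\q$ all of whose neighbourhoods in $Z$ are infinite. Choose recursively $\p_k\in Z\setminus\{\q\}$ with $a_1\cdots a_{k-1}\notin\p_k$, and then $a_k\in\p_k\setminus\q$. In $R_{\p_k}/IR_{\p_k}$, the element $a_1\cdots a_{k-1}$ is a unit and $a_1\cdots a_k$ is not. For $k>r$ this is a contradiction.
\end{proof}

\subsection{Finite type}
\begin{thm}\label{T:finite}
Let $R$ be a commutative ring and $n\geq1$. The following are equivalent:
\begin{enumerate}
\item $\PP_n$ is of finite type,
\item for every finitely generated ideal $I$ of grade $i<n$, only finitely many primes $\p$ of grade $i$ contain $I$, and $R_\p/IR_\p$ is perfect for each of them.
\end{enumerate}
\end{thm}
\begin{proof}
If $\grade I=i$, then $V(I)\setminus D_i$ is the set of primes of grade $i$ containing $I$.

(1) $\Rightarrow$ (2): By Theorem~\ref{T:HS}, $\PP_n^\perp$ is the tilting class of a sequence with $X_i\subseteq D_i$. Its left-hand class is $\PP_n$. The ring $R_{D_i}$ is a localization of $R_{X_i}$, so Theorem~\ref{T:left} verifies the hypothesis of Lemma~\ref{L:bass} for each $i<n$.

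(2) $\Rightarrow$ (1): Let $M\in\PP_n$. It suffices to prove that
\begin{equation}\label{E:goal}
\pd_{R_{D_i}}(M\otimes R_{D_i})\leq i\qquad(0\leq i<n).
\end{equation}
Indeed, Theorem~\ref{T:left} applied to $D_0\supseteq\dots\supseteq D_{n-1}$ then shows that $M$ is a summand of a $\PP_n^f$-filtered module. We use induction on $i$. Put $S=R_{D_i}$ and $Y=D_{i-1}$, and let $N$ be an $S$-module. We must show that $\Ext^j_R(M,N)=0$ for $j>i$, and we treat the two outer terms of the triangle \eqref{E:triangle} for $Y$ in turn.

Let $\p$ be a prime of grade $i$. It contains a finitely generated ideal $I$ of grade $i$. By (2), $V(I)\setminus D_i$ is a finite set of primes minimal over $I$. Adding to $I$ an element of $\p$ which avoids the other primes in this set, we obtain a finitely generated ideal $I_\p$ of grade $i$ with $V(I_\p)\setminus D_i=\{\p\}$. Then
$$Y=D_i\cup\bigcup_\p V(I_\p),\qquad V(I_\p)\cap V(I_\q)\subseteq D_i\quad(\p\neq\q).$$
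The module $N$ is $D_i$-local by Lemma~\ref{L:nagata}. So Lemma~\ref{L:product} gives
$$\Lambda_YN\simeq\prod_\p\Lambda_{V(I_\p)}N.$$

Every ideal in $\G_{V(I_\p)}$ contains a power $J$ of $I_\p$. For $s\notin\p$ we have $J+sR\in\G_{D_i}$, so $s$ is invertible in $S/JS$. Thus every $S/JS$-module is a module over $R_\p/JR_\p$, and this ring is perfect by (2). Lemma~\ref{L:local} applied to $J$ verifies the hypothesis of Lemma~\ref{L:complete} with $e=i$. We conclude that
$$\Lambda_YN\in\D^{\leq0}\quad\text{and}\quad\Hom_\D(M,\Lambda_YN[j])=0\quad(j>i).$$

Now put $N'=\RHom(L_Y,N)$. If $i=0$, then $Y=\Spec R$ and $N'=0$. Let $i\geq1$. The complex $N'$ is $Y$-local, and it lies in $\D^{\leq1}$ by \eqref{E:triangle}. Consider the sequence
$$X_l=D_{\min(l,\,i-1)}\qquad(0\leq l<n).$$
By the inductive hypothesis, $M$ satisfies the assumption of Proposition~\ref{P:vanish} for this sequence. Moreover, $N'[i]$ lies in the corresponding class $\mathcal U$. The conditions for $l<i-1$ hold because $N'[i]\in\D^{\leq1-i}$, and those for $l\geq i-1$ hold because $N'$ is $Y$-local. Hence $\Hom_\D(M,N'[j])=0$ for $j>i$. The triangle \eqref{E:triangle} now yields \eqref{E:goal}.
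\end{proof}

In the following corollary, (i) is close to results of \cite{BH9} and \cite{FS}, and (ii) is the theorem of \cite{HL}.

\begin{cor}
\begin{enumerate}
\item[(i)] $\PP_1$ is of finite type iff the total ring of fractions of $R$ is perfect.
\item[(ii)] If $R$ is noetherian, then $\PP_n$ is of finite type iff $R$ satisfies $(S_n)$.
\item[(iii)] Over a Krull domain, $\PP_2$ is of finite type.
\item[(iv)] Over a polynomial ring in any set of variables over a field, $\PP_n$ is of finite type for all $n$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) For $n=1$, it is enough to test condition (2) on $I=0$. If it holds, the zero-divisors form the union of the finitely many primes $\p$ of grade $0$. These primes are minimal, so the total ring of fractions $Q$ is the product of the perfect rings $R_\p$. Conversely, if $Q$ is perfect, it is a finite product of local rings with non-zero socle. Then the primes of grade $0$ are those coming from $Q$, and (2) holds.

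(ii) Assume $(S_n)$, and let $I\subseteq\p$ both have grade $i<n$. Some prime $\q\supseteq\p$ has $\operatorname{depth}R_\q=i$, and hence height $i$. So $\p=\q$ is minimal over $I$, and (2) follows. Conversely, assume (2), and let $\operatorname{depth}R_\q<n$. Then $\q$ is minimal over an ideal generated by a regular sequence of length $\grade\q\leq\operatorname{depth}R_\q$. So the height of $\q$ equals $\operatorname{depth}R_\q$.

(iii) A non-zero element lies in only finitely many primes of height one. By prime avoidance, each prime of larger height contains a regular sequence of length two. Hence the primes of grade $1$ have height one, and their localizations are discrete valuation rings.

(iv) Let $I$ have grade $i$ and be extended from an ideal $I_0$ of a polynomial subring $R_0$ in finitely many variables. Let $\p\supseteq I$ have grade $i$. For every larger subring $R_1$ of the same kind, $\p\cap R_1$ has height at most $i$, so it is minimal over $I_0R_1$. Therefore $\p$ is extended from a minimal prime of $I_0$. There are finitely many such primes, and $R_\p/IR_\p$ is artinian.
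\end{proof}

\section{Perfect localizations}\label{S:perfect}
A \emph{perfect localization} is a flat ring epimorphism $u\colon R\to U$. The ideals $I$ with $IU=U$ form a Gabriel topology with a basis of finitely generated ideals, for which the kernel and the cokernel of $u$ are torsion (\cite[Chapter XI]{St}). Hence $X_U=\{\p\mid\p U=U\}$ is a Thomason set, and $U\simeq L_{X_U}$. We first work with arbitrary Thomason sets.

\begin{lem}\label{L:clopen}
Let $Y$ be a Thomason set such that $\Hom_\D(L_Y,N[1])=0$ for all modules $N$. Then $Y$ is open and closed.
\end{lem}
\begin{proof}
Suppose that $\q\subseteq\p$ with $\p\in Y$ and $\q\notin Y$. Let $A$ be a valuation ring of the fraction field of $R/\q$ which dominates $(R/\q)_\p$. The preimage of $Y$ in $\Spec A$ contains the closed point and not the generic point. So $L_Y\otimes A$ is a localization $A'$ of $A$ with $0\neq A'=aA'$ for some non-unit $a$. The hypothesis gives $\Ext^1_A(A',-)=0$. Thus $A'$ is projective over the local ring $A$, hence free, which is impossible.

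So $Y$ is stable under both generization and specialization. By Lemma~\ref{L:idem}(iii), $(L_Y)_\p=0$ for $\p\in Y$, and $R_\p\to(L_Y)_\p$ is an isomorphism for $\p\notin Y$. Therefore $L_Y$ is a cyclic module, and it is projective by hypothesis. Its support is $\Spec R\setminus Y$, which is thus open and closed.
\end{proof}

The use of a continuous chain below goes back to \cite{Ha}, \cite{L} and \cite{AHT}. In those papers the localization map is injective, and one works with submodules of the ring of fractions.

\begin{thm}\label{T:para}
The following are equivalent for a Thomason set $X$:
\begin{enumerate}
\item $X$ is a disjoint union of countably generated Thomason sets,
\item $\Hom_\D(L_X,N[j])=0$ for all modules $N$ and all $j\geq2$,
\item $\Hom_\D(L_X,N[2])=0$ for all modules $N$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{E:triangle}, $\Hom_\D(L_X,N[j])\simeq H^{j-1}\Lambda_XN$ for $j\geq2$. So (1) implies (2) by Lemmas~\ref{L:product} and \ref{L:complete}, and (2) trivially implies (3).

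Assume (3). Write $X=\bigcup_{I\in\mathcal I}V(I)$ for a set $\mathcal I$ of finitely generated ideals. We prove (1) by induction on $\kappa=|\mathcal I|$, and we may assume that $\kappa$ is uncountable. For $\mathcal J\subseteq\mathcal I$, put $X_{\mathcal J}=\bigcup_{I\in\mathcal J}V(I)$.

\emph{A free model.} The object $\Gamma_{V(I)}$ is represented by a bounded complex of free modules of countable rank, namely the tensor product of the telescopes on the generators of $I$ (\cite{GM}). Let $T_I$ be the mapping cone of its map to $R$. Then $T_I$ represents $L_{V(I)}$, and it contains $R$ as the subcomplex spanned by a basis element $1$. Let $P_{\mathcal J}=\bigotimes_{I\in\mathcal J}T_I$ be the complex with basis the pure tensors of basis elements in which almost all factors equal $1$. It is a subcomplex of $P=P_{\mathcal I}$.

Filter $P_{\mathcal J}$ by the number of factors different from $1$. The filtration starts with $R$. Its further quotients are direct sums of finite tensor products of the complexes $T_I/R\simeq\Gamma_{V(I)}[1]$. So $P_{\mathcal J}$ is K-projective, and $P_{\mathcal J}/R$ is $X_{\mathcal J}$-torsion. Also, $P_{\mathcal J}$ is $V(I)$-local for each $I\in\mathcal J$, as it has $T_I$ as a tensor factor. Hence $P_{\mathcal J}\simeq L_{X_{\mathcal J}}$.

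\emph{Closed subsets.} By (3), the projection $P_2\to P_2/dP_3$ factors through $d\colon P_2\to P_1$. Since the terms of $P$ are free, it follows that there are maps $h_1\colon P_1\to P_2$ and $h_2\colon P_2\to P_3$ such that $dh_2+h_1d$ is the identity on $P_2$. Call $\mathcal J$ closed if $P_{\mathcal J}$ is stable under $h_1$ and $h_2$. Directed unions of closed sets are closed. Since $P_{\mathcal J}$ has countable rank for finite $\mathcal J$, every infinite set lies in a closed set of the same cardinality.

We claim that if $\mathcal J$ is closed and $I\in\mathcal I$, then $V(I)\setminus X_{\mathcal J}=V(I')$ for a finitely generated ideal $I'$. Let $N$ be an $R/I$-module, and consider the exact sequence of complexes
$$0\to\Hom_R(P/P_{\mathcal J},N)\to\Hom_R(P,N)\to\Hom_R(P_{\mathcal J},N)\to0.$$
The middle term is acyclic, since $\RHom(L_X,N)=0$. The left term has no second cohomology, since $h_1$ and $h_2$ descend to $P/P_{\mathcal J}$. Hence $\Hom_\D(L_{X_{\mathcal J}},N[1])=0$. By adjunction and Lemma~\ref{L:idem}(iii), the set $X_{\mathcal J}\cap V(I)$ satisfies the hypothesis of Lemma~\ref{L:clopen} over $R/I$. So it is open and closed in $V(I)$, and the claim follows.

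\emph{The induction step.} Write $\mathcal I$ as the union of a continuous chain $(\mathcal J_\alpha)_{\alpha<\kappa}$ with $\mathcal J_0=\emptyset$, in which $\mathcal J_\alpha$ is closed and of cardinality less than $\kappa$ for $\alpha>0$. Then $X$ is the disjoint union of the sets
$$Y_\alpha=X_{\mathcal J_{\alpha+1}}\setminus X_{\mathcal J_\alpha}=\bigcup_{I\in\mathcal J_{\alpha+1}}\bigl(V(I)\setminus X_{\mathcal J_\alpha}\bigr).$$
By the claim, each $Y_\alpha$ is a Thomason set defined by fewer than $\kappa$ finitely generated ideals. By Lemma~\ref{L:product}, $H^1\Lambda_{Y_\alpha}N$ is a direct factor of $H^1\Lambda_XN=0$, so $Y_\alpha$ satisfies (3). The inductive hypothesis applies to each $Y_\alpha$.
\end{proof}

Recall that a $1$-tilting module \emph{arises from a perfect localization} if it has the same tilting class as a tilting module $U\oplus U/R$, where $R\to U$ is an injective perfect localization.

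\begin{cor}\label{C:pd1}
A perfect localization $R\to U$ satisfies $\pd_RU\leq1$ if and only if $X_U$ is a disjoint union of countably generated Thomason sets. A $1$-tilting module arises from a perfect localization if and only if its Gabriel topology is perfect and its Thomason set is such a disjoint union.
\end{cor}
\begin{proof}
The first assertion is Theorem~\ref{T:para} for $L_{X_U}\simeq U$. The second follows from it and the last theorem of \cite{H}.
\end{proof}

That $\pd_RU\leq1$ when $X_U$ is itself countably generated is due to Positselski (\cite{P}).

A module $F$ is \emph{$U$-strongly flat} if $\Ext^1_R(F,C)=0$ for every module $C$ with $\Ext_R^1(U,C)=0$. Equivalently, $F$ is a direct summand of an extension of a free $U$-module by a free $R$-module. For $U=S^{-1}R$, the following theorem is the Optimistic Conjecture of \cite{PS}; in that case it suffices to test the ideals $I=sR$ with $s\in S$.

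\begin{thm}\label{T:opt}
Let $R\to U$ be a perfect localization with $\pd_RU\leq1$. The following are equivalent for an $R$-module $F$:
\begin{enumerate}
\item $F$ is $U$-strongly flat,
\item $F$ is flat, $F\otimes U$ is a projective $U$-module, and $F/IF$ is a projective $R/I$-module for every ideal $I$ with $IU=U$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): The functor $\Ext^1_R(U,-)$ vanishes on character modules, on $U$-modules, and on $R/I$-modules whenever $IU=U$. Hence so does $\Ext^1_R(F,-)$. The first case shows that $F$ is flat, and the other two then give the projectivity statements.

(2) $\Rightarrow$ (1): Put $X=X_U$, and let $\Ext^1_R(U,C)=0$. As $\pd_RU\leq1$, the triangle \eqref{E:triangle} takes the form
$$\Hom_R(U,C)\to C\to\Lambda_XC\to\Hom_R(U,C)[1].$$
The first term is a $U$-module, so $\Ext^1_R(F,\Hom_R(U,C))=0$. By Corollary~\ref{C:pd1}, $X$ is a disjoint union of countably generated Thomason sets $Y_\alpha$, and Lemma~\ref{L:product} gives $\Lambda_XC\simeq\prod_\alpha\Lambda_{Y_\alpha}C$. For $I\in\G_X$, any $R/I$-module $B$ and $j>0$, flatness of $F$ gives
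$$\Ext^j_R(F,B)\simeq\Ext^j_{R/I}(F/IF,B)=0.$$
Lemma~\ref{L:complete} with $S=R$ and $e=0$ shows that $\Hom_\D(F,\Lambda_{Y_\alpha}C[1])=0$ for all $\alpha$. Therefore $\Ext_R^1(F,C)=0$.
\end{proof}

\end{document}
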